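\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{{\rm op}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\sv}{{\rm sv}}
\newcommand{\ev}{{\rm ev}}

\begin{document}

\title{Genus-one two-point string amplitudes and Euler's beta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

\noindent We give a short common proof of two theorems of Zagier and Zerbini:
the Laurent polynomials of two-point modular graph functions involve only odd
zeta values, and they are the single-valued projections of their open string
analogues. The open and closed cases are governed by the sum and the product of
the same two Euler beta functions. A partial fraction identity replaces the
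complex beta integral used in earlier proofs, and multiple zeta values never
appear.

\section{Introduction}

\noindent For $s+t+u=0$, consider the Veneziano and Virasoro functions
\[
V^{\op}(s,t,u)=\frac{\Gamma(1+s)\,\Gamma(1+t)}{\Gamma(1-u)},\qquad
V^{\cl}(s,t,u)=\frac{\Gamma(1+s)\,\Gamma(1+t)\,\Gamma(1+u)}
                    {\Gamma(1-s)\,\Gamma(1-t)\,\Gamma(1-u)},
\]
which describe open and closed strings at genus zero. At genus one we are
concerned with the two-point \emph{modular} and \emph{holomorphic graph
functions}, defined for $\ell\ge0$ by
\begin{align*}
D_\ell(\tau)&=\int_{\C/(\Z\tau+\Z)}G(z,\tau)^\ell\,d\nu(z),&
G(z,\tau)&=-\log\Big|\frac{\theta_1(z,\tau)}{\eta(\tau)}\Big|^2
           +\frac{2\pi\,{\rm Im}(z)^2}{{\rm Im}(\tau)},\\
B_\ell(\tau)&=\int_{-\tau/2}^{\tau/2}P(z,\tau)^\ell\,\frac{dz}{\tau},&
P(z,\tau)&=-\log\Big|\frac{\theta_1(z,\tau)}{\eta(\tau)}\Big|
           -\frac{i\pi}{\tau}\Big(z^2+\frac16\Big).
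\end{align*}
In the first line ${\rm Im}(\tau)>0$ and $\nu$ is the Haar measure of mass~$1$;
in the second $\tau\in i\mathbb{R}^+$. Put $X=2\pi\,{\rm Im}(\tau)$ in the first
case and $X=\pi\tau/i$ in the second. As $X\to+\infty$, the functions $D_\ell$
and $B_\ell$ differ by exponentially small terms from uniquely determined
Laurent polynomials $d_\ell(X)$ and $b_\ell(X)$ (see \cite{GRV,BSZ} or
Proposition~\ref{cusp} below). The two main results of Zagier and
Zerbini~\cite{ZZ}, suggested by computations in \cite{GRV} and \cite{BSZ}
respectively, are the following.

\begin{thmA}
For every $\ell\ge0$, the coefficients of $d_\ell(X)$ lie in
$\Q[\zeta(3),\zeta(5),\zeta(7),\dots]$.
\end{thmA}

\begin{thmB}
For every $\ell\ge0$, the single-valued projection $\sv$, applied to
coefficients, sends $b_\ell(X)$ to $d_\ell(X)$.
\end{thmB}

Here $\sv$ is Brown's $\Q$-algebra homomorphism~\cite{Brown}, of which we need
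only the values $\sv\,\zeta(2n)=0$ and $\sv\,\zeta(2n+1)=2\zeta(2n+1)$. As in
\cite{ZZ}, regarding it as a map on real rather than motivic multiple zeta
values presupposes the period conjecture. We will prove an unconditional
statement which contains both theorems. Let $z_2,z_3,\dots$ be indeterminates,
and define homomorphisms $\Q[z_2,z_3,\dots]\to\mathbb{R}$ by
\[
\ev^{\op}(z_n)=\zeta(n),\qquad \ev^{\cl}(z_n)=\big(1-(-1)^n\big)\,\zeta(n).
\]

\begin{thm}\label{main}
For every $\ell\ge0$ there is an explicit Laurent polynomial
$\mathbf{b}_\ell\in\Q[z_2,z_3,\dots][X,X^{-1}]$ such that
$\ev^{\op}(\mathbf{b}_\ell)=b_\ell$ and $\ev^{\cl}(\mathbf{b}_\ell)=d_\ell$.
\end{thm}

Theorem~A has two proofs in \cite{ZZ}, both starting from the formula of
\cite{GRV} for $d_\ell$ in terms of multiple zeta values. The shortest earlier
proof that we know is due to D'Hoker and Green~\cite{DG}, who unfold the
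integral near the cusp to one over the Riemann sphere. All three proofs depend
on Shapiro's evaluation~\cite{Shapiro} of the complex beta integral
$\int_\C|w|^{2t-2}|1-w|^{2s}\,d^2w$, which is quoted in \cite{DG} and derived
in \cite{ZZ} from Gauss's ${}_2F_1$ summation. Vanhove and Zerbini~\cite{VZ}
obtain by single-valued integration the weaker statement that the coefficients
are single-valued multiple zeta values. Theorem~B is proved in \cite{ZZ} by a
separate computation of $b_\ell$, through Mordell--Tornheim sums and a second
family of multiple zeta values; see \cite{GKMSV} for a conjectural extension.

Our proof is a single computation covering both cases. If
$(1-y)^s=\sum c_ny^n$, then the open and closed cases lead to the series
\[
\sum_{n\ge0}c_n\Big(\frac1{n+t}+\frac1{n+u}\Big)\qquad\text{and}\qquad
\sum_{n\ge0}c_n^2\Big(\frac1{n+t}+\frac1{n+u}\Big).
\]
The first is visibly the sum of two Euler beta functions. The point of this
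note is that the identity $\frac1{AB}=\frac1{A+B}\big(\frac1A+\frac1B\big)$
shows in one line that the second is a multiple of their product. This removes
the integral over the sphere together with its evaluation. The only facts about
special functions that we use are Euler's beta integral, the Taylor series of
$\log\Gamma$, and the product formulas for $\theta_1$ and~$\eta$.

Several ingredients come from earlier work. The approximation at the cusp is
that of \cite{GRV,ZZ}, and the generating series of even moments is that of
\cite{DG}, applied here to open strings as well. The value of the second series
above is known: it is obtained from Shapiro's integral in \cite[Prop.~3]{ZZ},
it is a special case of Dougall's ${}_5F_4$ sum~\cite{Dougall}, and its
factorization is the four-point KLT relation~\cite{KLT}. The partial fraction
identity is Euler's device for multiplying zeta values, and the eigenvector
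relation~\eqref{eigen} belongs to the classical theory of the Hilbert matrix
(see~\cite{Rosenblum}). None of the results of these papers is assumed. The
results of \cite{ZZ} on the special multiple zeta values $Z(k,r)$ are neither
needed nor reproved.

\section{The Veneziano and Virasoro functions}

\noindent From now on $t$ and $u$ are independent variables, $s=-t-u$, and $*$
stands for either $\op$ or $\cl$.

\subsection{The Taylor expansions of $V^{\op}$ and $V^{\cl}$}

Consider the formal power series
\[
\mathbf{V}(s,t,u)=\exp\bigg(\sum_{n\ge2}\frac{z_n}{n}
   \big((-s)^n+(-t)^n-u^n\big)\bigg).
\]
Since $\log\Gamma(1-y)=\gamma y+\sum_{n\ge2}\zeta(n)y^n/n$ and $s+t+u=0$, the
Taylor series of $V^*$ is $\ev^*(\mathbf{V})$ in both cases. We have
$\mathbf{V}=1$ when $t=0$. Hence the left-hand side of
\begin{equation}\label{defm}
\frac{\mathbf{V}(s,t,u)-1}{t}+\frac{\mathbf{V}(s,u,t)-1}{u}
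 \;=\;4\sum_{j,k\ge0}\mathbf{m}_{j,k}\,
   \frac{(t+u)^j}{j!}\,\frac{(t-u)^{2k}}{(2k)!}
\end{equation}
is a symmetric power series in $t$ and $u$, and this equation defines
polynomials $\mathbf{m}_{j,k}\in\Q[z_2,z_3,\dots]$. Let $F^*(t,u)$ be the
left-hand side of \eqref{defm} with $V^*$ in place of $\mathbf{V}$. It is
holomorphic at the origin, and its Taylor series is the image of \eqref{defm}
under~$\ev^*$.

\subsection{A sum and a product of beta functions}

Let $t,u>0$ with $t+u<1$, so that $-1<s<0$, and write
\[
(1-y)^s=\sum_{n\ge0}c_n\,y^n,\qquad c_n=\frac{\Gamma(n-s)}{n!\,\Gamma(-s)}>0 .
\]

\begin{prop}\label{key}
With $c_n^{\op}=c_n$ and $c_n^{\cl}=c_n^2$, we have
\[
F^*(t,u)=\sum_{n\ge1}c_n^*\Big(\frac1{n+t}+\frac1{n+u}\Big).
\]
\end{prop}

\begin{proof}
All terms are positive, so sums and integrals may be rearranged freely. For
$v>0$, Euler's beta integral gives
\begin{equation}\label{beta}
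f(v):=\sum_{n\ge0}\frac{c_n}{n+v}=\int_0^1y^{v-1}(1-y)^s\,dy
     =\frac{\Gamma(v)\,\Gamma(1+s)}{\Gamma(1+s+v)} .
\end{equation}
Thus $f(t)=V^{\op}(s,t,u)/t$ and $f(u)=V^{\op}(s,u,t)/u$. Adding these and
removing the terms $n=0$ proves the open case.

Taking $v=m-s$ in \eqref{beta}, with $m\ge0$ an integer, we get
\begin{equation}\label{eigen}
\sum_{n\ge0}\frac{c_n}{m+n-s}=\frac{\Gamma(m-s)\,\Gamma(1+s)}{m!}=f(-s)\,c_m .
\end{equation}
Since $(m+t)+(n+u)=m+n-s$, it follows that
\[
f(t)f(u)=\sum_{m,n\ge0}\frac{c_m\,c_n}{m+n-s}\Big(\frac1{m+t}+\frac1{n+u}\Big)
        =f(-s)\sum_{n\ge0}c_n^2\Big(\frac1{n+t}+\frac1{n+u}\Big).
\]
By \eqref{beta},
\[
\frac{f(t)f(u)}{f(-s)}
 =\frac{\Gamma(1+s)\,\Gamma(t)\,\Gamma(u)}{\Gamma(-s)\,\Gamma(1-t)\,\Gamma(1-u)}
 =\Big(\frac1t+\frac1u\Big)V^{\cl}(s,t,u).
\]
As $V^{\cl}$ is symmetric, removing the term $n=0$ proves the closed case.
\end{proof}

\section{Two-point graph functions}

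\noindent For $x>0$ and $\vartheta\in\mathbb{R}/2\pi\Z$, put
\begin{align*}
g^{\cl}&=-\log|1-e^{-x+i\vartheta}|^2, & h^{\cl}&=\frac X6,\\
g^{\op}&=-\log(1-e^{-2x}),             & h^{\op}&=\frac X6-\frac{\zeta(2)}{X}.
\end{align*}
We drop the superscript when treating both cases, and write
$\langle\,\cdot\,\rangle$ for the mean over $\vartheta$, which has no effect in
the open case. Both $|1-e^{-x+i\vartheta}|^2$ and $1-e^{-2x}$ lie between
$(1-e^{-x})^{2}$ and $(1-e^{-x})^{-2}$, so
\begin{equation}\label{bound}
|g|\le-2\log(1-e^{-x}).
\end{equation}
In particular $g$ grows at most logarithmically as $x\to0$ and is $O(e^{-x})$
as $x\to\infty$. We can therefore define the moments
\[
\mu_{j,k}=\int_0^\infty x^{2k}\,\big\langle(g-x)^j-(-x)^j\big\rangle\,dx
\qquad(j,k\ge0).
\]

\subsection{The behavior at the cusp}

\begin{prop}\label{cusp}
Up to $O(X^{2\ell}e^{-X/2})$, the functions $D_\ell$ (for $*=\cl$) and $B_\ell$
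(for $*=\op$) are equal to the Laurent polynomial
\begin{equation}\label{laurent}
\int_0^1\big(h^*+X(y^2-y)\big)^\ell\,dy
\;+\;2\sum_{i+j+k=\ell}\frac{\ell!}{i!\,j!\,k!}\,
   \frac{(h^*)^i\,\mu^*_{j,k}}{X^{k+1}} .
\end{equation}
\end{prop}

\begin{proof}
With $q=e^{2\pi i\tau}$ and $w=e^{2\pi iz}$, the product formulas read
\[
\Big|\frac{\theta_1(z,\tau)}{\eta(\tau)}\Big|
 =|q|^{1/12}\,|w|^{-1/2}\,|1-w|\prod_{n\ge1}|1-q^nw|\,|1-q^n/w| .
\]
In the closed case let $\Phi=G$ and $w=e^{-x+i\vartheta}$; here $|q|=e^{-X}$.
In the open case let $\Phi=P$ and $z=x\tau/X$; here $w=e^{-2x}$ and
$q=e^{-2X}$. As $\Phi$ is even in $z$, the graph function is in both cases
$\frac2X\int_0^{X/2}\langle\Phi^\ell\rangle\,dx$. For $0<x\le X/2$ the infinite
product is uniformly $1+O(e^{-X/2})$, so that
\[
\Phi=p+g+O(e^{-X/2}),\qquad p:=h-x+x^2/X .
\]
On this interval $p=O(X)$, hence
$\Phi^\ell-(p+g)^\ell=O\big(e^{-X/2}(X+|g|)^{\ell}\big)$. For $x\ge X/2$ we
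have $(p+g)^\ell-p^\ell=O(x^{2\ell}e^{-x})$. By \eqref{bound}, the graph
function is therefore
\[
\frac2X\int_0^{X/2}p^\ell\,dx
 +\frac2X\int_0^\infty\big\langle(p+g)^\ell-p^\ell\big\rangle\,dx
 +O(X^{2\ell}e^{-X/2}).
\]
The symmetry $p(X-x)=p(x)$ turns the first term into the integral in
\eqref{laurent}. The second term gives the sum, by the trinomial expansion of
$p+g=h+(g-x)+x^2/X$ and of $p=h+(-x)+x^2/X$.
\end{proof}

\subsection{The moments as Taylor coefficients}

\begin{prop}\label{moments}
For all $j,k\ge0$ we have $\mu^*_{j,k}=\ev^*(\mathbf{m}_{j,k})$.
\end{prop}

\begin{proof}
For $|t+u|,|t-u|\le\frac14$, summing under the integral sign gives
\begin{equation}\label{gen}
4\sum_{j,k\ge0}\mu_{j,k}\,\frac{(t+u)^j}{j!}\,\frac{(t-u)^{2k}}{(2k)!}
 =2\int_0^\infty\big(e^{-2tx}+e^{-2ux}\big)\,\big\langle e^{-sg}-1\big\rangle\,dx .
\end{equation}
Indeed, $|(g-x)^j-(-x)^j|\le(|g|+x)^j-x^j$, so the series of absolute values
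under the integral is at most $4e^{x/2}(e^{|g|/4}-1)$. By \eqref{bound} this is
at most $4e^{x/2}\big((1-e^{-x})^{-1/2}-1\big)$, which is integrable.

Now take $t,u$ small and positive. Then
\[
e^{-sg^{\op}}=\sum_{n\ge0}c_n\,e^{-2nx},\qquad
e^{-sg^{\cl}}=\Big|\sum_{n\ge0}c_n\,e^{-nx+in\vartheta}\Big|^2 ,
\]
so $\langle e^{-sg}-1\rangle=\sum_{n\ge1}c_n^*\,e^{-2nx}$ in both cases.
Integrating these positive terms one by one and using Proposition~\ref{key}, we
see that \eqref{gen} equals $F^*(t,u)$. Two convergent power series that agree
for all small $t,u>0$ have the same coefficients, so comparison with
\eqref{defm} proves the claim.
\end{proof}

\section{Open and closed strings and the single-valued projection}

\subsection{Proof of the theorems}

Put $\mathbf{h}=X/6-z_2/X$, so that $\ev^*(\mathbf{h})=h^*$, and define
\begin{equation}\label{univ}
\mathbf{b}_\ell(X)=\int_0^1\big(\mathbf{h}+X(y^2-y)\big)^\ell\,dy
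 \;+\;2\sum_{i+j+k=\ell}\frac{\ell!}{i!\,j!\,k!}\,
   \frac{\mathbf{h}^i\,\mathbf{m}_{j,k}}{X^{k+1}} .
\end{equation}
By Proposition~\ref{moments}, $\ev^*(\mathbf{b}_\ell)$ is the Laurent
polynomial \eqref{laurent}. This proves Theorem~\ref{main}. Theorem~A follows
because $\ev^{\cl}$ takes its values in $\Q[\zeta(3),\zeta(5),\dots]$, and
Theorem~B because $\sv\circ\ev^{\op}=\ev^{\cl}$, as one sees on the
generators~$z_n$.\qed

\medskip
The proof also shows that the coefficients of $b_\ell$ are polynomials in single
zeta values, which is the first assertion of \cite[Theorem~4]{ZZ}. If $z_n$ has
weight $n$ and $X$ has weight~$1$, then $\mathbf{m}_{j,k}$ has weight $j+2k+1$,
so $\mathbf{b}_\ell$ is homogeneous of weight $\ell$. For example,
\eqref{univ} gives $\mathbf{b}_0=1$, $\mathbf{b}_1=0$ and
\begin{align*}
\mathbf{b}_2&=\frac{X^2}{180}+\frac{z_2}{3}+\frac{z_3}{X}
   +\frac{z_4-z_2^2}{X^2},\\
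\mathbf{b}_3&=\frac{X^3}{3780}+\frac{z_2X}{15}+\frac{z_3}{2}
   +\frac{7z_4+z_2^2}{2X}+\frac{3z_5-12z_2z_3}{2X^2}
   +\frac{9z_6-6z_2z_4+4z_2^3}{2X^3},
\end{align*}
whose two evaluations are the polynomials $b_2,b_3$ and $d_2,d_3$ listed
in~\cite{ZZ}.

\subsection{The generating series $W^{\op}$ and $W^{\cl}$}

The explicit formulas which accompany Theorems~A and~B in \cite{ZZ} can be read
off as well. They concern numbers $\gamma_{n,k}$, normalized so that for
$k\ge1$ the coefficient of $\sigma^nX^{-k}$ in
$e^{-\sigma h^{\cl}}\sum_\ell d_\ell(X)\sigma^\ell/\ell!$ is
$(-1)^{k-1}(2k-3)!!\,(-2)^{-n}\gamma_{n,k}$, and their series
\[
W^{\cl}(x,y)=\frac1{x(y^2-x^2)}+\sum_{n,k}\gamma_{n,k}\,x^{n-k-1}y^{2k-2}.
\]
The series $W^{\op}$ is defined in the same way from $b_\ell$ and $h^{\op}$.
Formula \eqref{laurent} gives
\[
\gamma_{j+k,\,k+1}=2\,\frac{(-2)^j}{j!}\,\frac{2^{2k}}{(2k)!}\;\mu^{\cl}_{j,k},
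\]
and likewise in the open case. With $(s,t,u)=(2x,\,-x-y,\,y-x)$,
Proposition~\ref{moments} thus says that $2x^2W^*=1/t+1/u+F^*(t,u)$. In terms of
the meromorphic continuation of \eqref{beta}, this is
\[
2x^2\,W^{\op}=f(t)+f(u),\qquad 2x^2\,W^{\cl}=\frac{f(t)\,f(u)}{f(t+u)} .
\]
The second identity is \cite[Prop.~8]{ZZ}. The first becomes
\cite[Prop.~11]{ZZ} on substituting $f(u)/f(t)=\sin(\pi t)/\sin(\pi u)$, which
follows from the reflection formula.

\end{document}
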